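\documentclass[reqno, letterpaper, oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{geometry}

\renewcommand\Pr{\operatorname{\mathbb P{}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\qf}{q_{\mathrm f}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\title{Note on down-set thresholds via counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Warnke, extending a result of Gunby--He--Narayanan for triangles, proved that the fractional expectation threshold of the down-set of $F$-free graphs exceeds its threshold by a polynomial factor whenever~$F$ has a vertex of degree at least two.
We give a simpler proof, in which one elementary counting inequality replaces the alteration method and all large-deviation estimates.
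It also yields the lower bound~$\Omega(n^{-1/m_2(F)})$ on both expectation thresholds with a constant that does not depend on~$F$.
\end{abstract}

\section{Introduction}
Locating the density at which a random structure acquires or loses a monotone property is a basic problem of probabilistic combinatorics, going back to Erd\H{o}s and R\'enyi~\cite{ER}.
For increasing properties (up-sets), first moment considerations determine this threshold up to a logarithmic factor.
This was conjectured by Kahn and Kalai~\cite{KK} and, in a fractional form, by Talagrand~\cite{TL}.
The fractional form is now a theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}, and the original one a theorem of Park and Pham~\cite{PP}.

Decreasing properties (down-sets) behave differently.
Gunby, He and Narayanan~\cite{GHN} found that for triangle-free graphs even the fractional expectation threshold misses the threshold by a power of~$n$.
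Warnke~\cite{W} then shortened their proof considerably, and extended the result to~$F$-free graphs.
Both proofs sample the binomial random graph~$G_{n,p}$, delete edges to destroy the forbidden subgraphs, and use tail estimates to show that the deletions do little damage.

In this note we prove Warnke's theorem by a direct count.
We give each graph the weight~$p^{\#\text{edges}}$, and observe that allowing one more edge multiplies the total weight of the graphs without the forbidden subgraph by at least~$1+p/2$.
The bounds on both expectation thresholds then follow by interchanging two sums.
\begin{theorem}[Main result, first proved in~\cite{W}]\label{thm:main}
Fix a graph~$F$ that has a vertex of degree at least two, and write~$\cF_n$ for the family of all $F$-free graphs with vertex-set~$[n]$.
For suitable~$\gamma=\gamma(F)>0$ and~$n_0=n_0(F)$, the expectation threshold~$q(\cF_n)$, the fractional expectation threshold~$\qf(\cF_n)$ and the threshold~$\pc(\cF_n)$ satisfy
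\[
q(\cF_n) \ge \qf(\cF_n) \ge n^{\gamma}\pc(\cF_n) \qquad \text{for all $n \ge n_0$.}
\]
\end{theorem}
\begin{remark}\label{rem:main}
Let~$m_2(F):=\max_{J\subseteq F: v_J \ge 3}\tfrac{e_J-1}{v_J-2}$ and~$m(F):=\max_{J\subseteq F: v_J \ge 1}\tfrac{e_J}{v_J}$, where~$v_J$ and~$e_J$ count the vertices and edges of~$J$.
For every~$n \ge v_F$ we prove
\begin{equation}\label{eq:qf}
q(\cF_n) \ge \qf(\cF_n) \ge \tfrac{1}{17}\, n^{-1/m_2(F)} ,
\end{equation}
and any~$0<\gamma<1/m(F)-1/m_2(F)$ works in Theorem~\ref{thm:main}.
The proof in~\cite{W} gives~\eqref{eq:qf} with a constant of order~$1/e_F$ in place of~$1/17$.
\end{remark}

Our terminology follows~\cite{GHN,W}.
Let~$X$ be a finite set, and let~$\cF \subseteq 2^X$ be a \emph{down-set}, i.e., a family that contains all subsets of its members, with~$\cF \neq \emptyset, 2^X$.
Its \emph{threshold}~$\pc(\cF)$ is the value of~$r$ for which a random subset of~$X$, containing each element independently with probability~$r$, lies in~$\cF$ with probability~$1/2$.
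We identify graphs on~$[n]$ with their edge-sets, so that~$\cF_n$ is a down-set on~$X=\binom{[n]}{2}$ for~$n \ge v_F$.
By the classical small subgraphs theorem of Bollob\'as~\cite{B} (see also~\cite[Theorem~3.4]{JLR}), every fixed graph~$F$ with at least one edge satisfies
\begin{equation}\label{eq:pc}
\pc(\cF_n) = \Theta\bigl(n^{-1/m(F)}\bigr).
\end{equation}
As in~\cite{W} we take~\eqref{eq:pc} as known, so the task is to prove~\eqref{eq:qf}.
For this we use no outside results.

\subsection{Expectation Thresholds: Polynomial Gap}\label{sec:gap}
The \emph{fractional expectation threshold}~$\qf(\cF)$ is the least~$r \in [0,1]$ that admits a `certificate'~$\lambda:2^X \to [0,\infty)$ with
\begin{equation}\label{eq:cert}
\sum_{S \supseteq G}\lambda(S) \ge 1 \quad \text{for all $G \in \cF$}
\qquad \text{and} \qquad
\sum_{S \subseteq X}\lambda(S)(1-r)^{|X \setminus S|} \le 1/2 .
\end{equation}
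The \emph{expectation threshold}~$q(\cF)$ is defined in the same way, except that~$\lambda$ may only take the values~$0$ and~$1$.
Thus~$q(\cF) \ge \qf(\cF)$, and it suffices to treat~$\qf$.

We first deduce~\eqref{eq:qf} from a counting inequality, Lemma~\ref{lem:main} below.
Choose~$J \subseteq F$ with~$v_J \ge 3$ and~$(e_J-1)/(v_J-2)=m_2(F)$.
As~$F$ contains a path with two edges, we have~$m_2(F) \ge 1$ and hence~$e_J \ge 2$.
So~$p:=\tfrac18 n^{-1/m_2(F)}$ satisfies
\begin{equation}\label{eq:p}
2e_J n^{v_J-2}p^{e_J-1} \le 1/2 ,
\end{equation}
because the left-hand side equals~$2e_J/8^{e_J-1}$.
Let~$\cI \subseteq \cF_n$ be the down-set of $J$-free graphs on~$[n]$.
Give each~$G \in \cI$ the \emph{weight}~$p^{|G|}$, and for~$S \subseteq X$ consider the total weight
\[
Z(S) := \sum_{G \in \cI:\, G \subseteq S} p^{|G|} .
\]
Lemma~\ref{lem:main} says that adding an edge to~$S$ multiplies~$Z(S)$ by at least~$1+p/2$.
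Adding the edges of~$X \setminus S$ one by one, we obtain
\begin{equation}\label{eq:Z}
Z(S) \le (1+p/2)^{-|X \setminus S|} Z(X) \qquad \text{for all $S \subseteq X$.}
\end{equation}
Now let~$\lambda$ be a certificate for~$\cF_n$ with~$r=\qf(\cF_n)$.
The first condition in~\eqref{eq:cert} and inequality~\eqref{eq:Z} give
\[
Z(X) \le \sum_{G \in \cI}p^{|G|}\sum_{S \supseteq G}\lambda(S)
= \sum_{S \subseteq X}\lambda(S)Z(S)
\le Z(X)\sum_{S \subseteq X}\lambda(S)(1+p/2)^{-|X \setminus S|} .
\]
Since~$Z(X)>0$, the last sum is at least one.
The second condition in~\eqref{eq:cert} therefore forces~$1-r<(1+p/2)^{-1}$.
Using~$p \le 1/8$, we conclude that~$r > p/(2+p) \ge 8p/17$, which is~\eqref{eq:qf}.

\begin{lemma}[Main technical result]\label{lem:main}
If~$p>0$ satisfies~\eqref{eq:p}, then for all~$S \subseteq X$ and~$x \in X \setminus S$ we have
\[
Z(S \cup \{x\}) \ge (1+p/2)Z(S).
\]
\end{lemma}

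Lemma~\ref{lem:main} takes the place of the alteration arguments in~\cite{GHN} and~\cite{W}, which descend from those of Erd\H{o}s~\cite{E} and Krivelevich~\cite{K}, respectively.
In particular, it removes the maximal packing of $J$-copies, the Chernoff bound and the upper tail estimate for edge-disjoint copies used in~\cite{W}.
Its ingredients are standard, and our contribution is to apply them to this problem.
The function~$Z$ is the partition function of a hard-core model, which Campos and Samotij~\cite{CS} used for the opposite purpose of constructing covers of down-sets (containers).
Comparing partition functions one element at a time is familiar from work on the local lemma and on independence polynomials~\cite{SS,GMPST}.
Counting all extensions and subtracting the bad ones is the method of Rosenfeld~\cite{R} and Wanless and Wood~\cite{WW}.
The first step below can also be seen as an instance of Harris' inequality~\cite{H}, and bounds similar to~\eqref{eq:Z} can be derived from the conditional form of the local lemma~\cite{HSS}.

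\begin{proof}[Proof of Lemma~\ref{lem:main}]
All graphs~$G$ in this proof are $J$-free subsets of~$S$, so their total weight is~$Z(S)$.
For any edge-set~$A$, those containing~$A$ have total weight at most~$p^{|A|}Z(S)$.
Indeed, $G \mapsto G \setminus A$ maps them injectively to $J$-free subsets of~$S$, and divides each weight by~$p^{|A|}$.

Call~$G$ \emph{bad} if~$G \cup \{x\}$ contains a copy of~$J$, and \emph{good} otherwise.
Such a copy must use~$x$, so~$G$ contains its other~$e_J-1$ edges.
At most~$2e_Jn^{v_J-2}$ copies of~$J$ in~$K_n$ use~$x$: choose an edge of~$J$, one of the two ways of mapping it onto~$x$, and the images of the remaining vertices.
By the first paragraph and~\eqref{eq:p}, the bad graphs thus have total weight at most
\[
2e_Jn^{v_J-2} \cdot p^{e_J-1}Z(S) \le Z(S)/2 ,
\]
so the good graphs have total weight at least~$Z(S)/2$.
The $J$-free subsets of~$S \cup \{x\}$ are the graphs~$G$ themselves, together with the graphs~$G \cup \{x\}$ for good~$G$.
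Hence~$Z(S \cup \{x\}) \ge Z(S)+p \cdot Z(S)/2$.
\end{proof}

By~\eqref{eq:qf} and~\eqref{eq:pc} we have~$\qf(\cF_n)/\pc(\cF_n) = \Omega(n^{1/m(F)-1/m_2(F)})$.
Theorem~\ref{thm:main} and Remark~\ref{rem:main} therefore follow once we check, as in~\cite{W}, that~$m_2(F)>m(F)$.
Choose~$K \subseteq F$ with~$e_K/v_K=m(F)$.
The path with two edges in~$F$ shows that~$e_K/v_K \ge 2/3$.
Hence~$v_K \ge 3$ and~$2e_K>v_K$, and the latter inequality rearranges to~$(e_K-1)/(v_K-2)>e_K/v_K$.
This gives~$m_2(F)>m(F)$ and finishes the proof.

\subsection{Concluding Remarks}\label{sec:conclusion}
The technical lemmas of~\cite{W} also follow from our count.
For any~$0<p \le \tfrac18 n^{-1/m_2(F)}$, choose~$\mathbf{G} \in \cI$ at random with probability proportional to its weight.
By~\eqref{eq:Z}, every graph~$H \subseteq X$ satisfies
\[
\Pr(\mathbf{G} \cap H = \emptyset) = Z(X \setminus H)/Z(X) \le (1+p/2)^{-|H|} \le e^{-p|H|/3} .
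\]
So if~$\cH$ is a family of graphs on~$[n]$ and~$\lambda:\cH \to [0,\infty)$ satisfies~$\sum_{H \in \cH}\lambda(H)e^{-p|H|/3} \le 1/2$, then for some $F$-free graph~$G$ the sum of~$\lambda(H)$ over all~$H \in \cH$ disjoint from~$G$ is at most~$1/2$.
For~$\lambda \equiv 1$ this means that~$G$ meets every~$H \in \cH$.
These are Lemmas~3 and~2 of~\cite{W}, with the absolute constants~$\epsilon=1/8$ and~$\delta=1/3$.

The argument is not specific to graphs.
Let~$\cA$ be a non-empty family of non-empty subsets of a finite set~$X$, and let~$\cF$ consist of the subsets of~$X$ that contain no member of~$\cA$.
Suppose that~$p>0$ satisfies~$\sum_{A \in \cA:\, x \in A}p^{|A|-1} \le 1/2$ for every~$x \in X$.
Then the same proof, with the members of~$\cA$ in place of the copies of~$J$, gives~$\qf(\cF) \ge p/(2+p)$.

Finally, an observation of Marciano and Nenadov recorded in~\cite{W} is that hypergraph containers give~$q(\cF_n)=O(n^{-1/m_2(F)}\log n)$.
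We do not narrow the logarithmic gap between this bound and~\eqref{eq:qf}.

\small
\normalsize

\end{document}
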